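\documentclass[12pt, leqno]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{explicit}{Theorem 2}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}
\title{Sums of units in function fields -- One equation for the extension problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Answering the function field version of a question of Jarden and Narkiewicz, Frei proved that every ring of $S$-integers of an algebraic function field over a perfect field has an integral closure, in a suitable finite extension, that is generated by its units. We give a short proof of this theorem.

The extension is obtained in one step, by adjoining a root of an explicit polynomial, and the constant field need not be perfect.
\end{abstract}

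\renewcommand{\thefootnote}{}
\footnotetext{2020 \emph{Mathematics Subject Classification}: Primary 11R58; Secondary 11R27, 13B22.}
\footnotetext{\emph{Key words and phrases}: sums of units, function field, integral closure}
\renewcommand{\thefootnote}{\arabic{footnote}}

\section{Introduction}\label{introduction}

A ring is generated by its units exactly when each of its elements is a sum of units. In the ring of integers of a number field, no bounded number of summands suffices for all elements, by results of Jarden and Narkiewicz \cite{JN} and Hajdu \cite{Hajdu}. Frei \cite{FreiI} proved the same for rings of $S$-integers of function fields over perfect fields. If any number of summands is allowed, the answer depends on the field, already in the quadratic case \cite{Belcher, FreiI}; see \cite{BFT} for a survey. The extension problem asks whether enlarging the field always helps.

\begin{problem}\cite[Problem B]{JN}\label{problem}
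Is every number field contained in a number field whose ring of integers is generated by its units?
\end{problem}

Frei gave a positive answer, first for function fields \cite[Theorem 2]{FreiII} and then for number fields \cite{FreiNF}. We are not aware of a second proof of the function field theorem, and the purpose of this note is to give a simpler one.

Our notation is that of \cite{FreiII}. Thus $F|K$ denotes an algebraic function field in one variable, $S$ a set of places of $F|K$, and $\O_S$ the ring of those elements of $F$ whose poles all lie in $S$. Rings are commutative with $1$.

\begin{theorem}\label{main}
Let $F|K$ be an algebraic function field over an arbitrary field $K$, and let $S$ be a finite non-empty set of its places. Then $F$ has a finite extension $F' = F(x)$ in which the integral closure of $\O_S$ equals $\O_S[x]$ and is generated, as a ring, by its units.
\end{theorem}

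This contains Frei's theorem, in which $K$ is perfect and no single generator $x$ is asserted. His proof builds a tower of quadratic extensions, one for each generator of $\O_S$. At each stage it passes to a separating element, extends the constant field, computes the different from the ramification indices, and transfers the result to a larger set of places. Characteristic $2$ needs a second computation, with Artin--Schreier extensions.

We use none of these steps. Write $\O_S = K[t_1, \ldots, t_n]$. Put $e := 1$ if $K$ has characteristic $0$, and $e := p$ if $K$ has characteristic $p > 0$. We adjoin a solution $x$ of
\begin{equation}\label{equation}
x\,(x - t_1)^e \cdots (x - t_n)^e = c, \qquad c \in K^\times.
\end{equation}
Every factor on the left is a unit of $\O_S[x]$, so every $t_i = x - (x - t_i)$ is a difference of two units. It remains to choose $c$ so that the curve \eqref{equation} has no singular point, which makes $\O_S[x]$ integrally closed. In characteristic $0$, almost every $c$ will do. In characteristic $p$, the derivative of the left-hand side with respect to $x$ is $c/x$, which vanishes nowhere. Section \ref{auxiliary} contains the two general facts that this argument needs, and Section \ref{proof} carries it out.

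The ingredients are classical. Making generators into sums of units while keeping the ring integrally closed is Frei's strategy, and his equation $x^2 - tx + a^2 = 0$ has the form \eqref{equation} with $n = e = 1$. Ankeny, Brauer and Chowla \cite{ABC} used the polynomials $\prod (X - a_i) - 1$ to obtain number fields with explicit units. The use of $p$-th powers to avoid ramification goes back to Abhyankar \cite{Abhyankar}; see also Kedlaya \cite{Kedlaya}. Our contribution is to combine these ideas in the single equation \eqref{equation}.

\section{Auxiliary results}\label{auxiliary}

Both lemmas of this section are known, and we prove them to keep the note self-contained. The first is one direction of a criterion of Uchida \cite{Uchida}, which Albu \cite{Albu} placed in the setting of regular rings.

\begin{lemma}\label{closed}
Let $R$ be a Dedekind domain that is not a field, and let $f \in R[X]$ be a monic polynomial with $f \notin M^2$ for all maximal ideals $M$ of $R[X]$. If $x$ is a root of $f$ in a field containing $R$, then $R[x]$ is integrally closed.
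\end{lemma}

\begin{proof}
Being finite over $R$, the ring $R[x]$ is a Noetherian domain of dimension $1$. Let $N$ be a maximal ideal of $R[x]$, let $M$ be its preimage in $R[X]$, and put $k := R[X]/M = R[x]/N$.

The ideal $\p := N \cap R$ is maximal, by integrality. Since $R$ is a Dedekind domain, $\p = \pi R + \p^2$ for some $\pi$. Since $(R/\p)[X]$ is a principal ideal domain, $M$ is generated by $\p$ and one polynomial $h$. Hence $\pi$ and $h$ span the $k$-vector space $M/M^2$. The surjection $M/M^2 \to N/N^2$ kills the non-zero class of $f$, so $\dim_k N/N^2 \leq 1$.

By Nakayama's lemma, the maximal ideal of $R[x]_N$ is principal. A Noetherian local domain of dimension $1$ with this property is integrally closed \cite[Proposition 9.2]{AM}, and therefore so is $R[x] = \bigcap_N R[x]_N$.
\end{proof}

Note that $f$ is not required to be irreducible. We shall apply the lemma to a polynomial of the form $g - c$.

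Let $g$ be an element of a $K$-algebra $A$. We call $c \in K$ a \emph{critical value} of $g$ if $g - c \in M^2$ for some maximal ideal $M$ of $A$. By the product rule, every $K$-derivation $D : A \to A$ maps $M^2$ into $M$, so
\begin{equation}\label{leibniz}
g - c \in M^2 \quad \text{implies} \quad Dg \in M.
\end{equation}
The second lemma is an algebraic form of Sard's theorem.

\begin{lemma}\label{sard}
Let $A$ be a finitely generated algebra over a field $K$ of characteristic $0$. Then each $g \in A$ has only finitely many critical values.
\end{lemma}

\begin{proof}
Suppose that $g - c \in M_c^2$, with $M_c$ maximal, for all $c$ in an infinite set $C \subseteq K$. As $A$ is Noetherian, we can choose an ideal $I$ that is maximal among those contained in $M_c$ for infinitely many $c$. Discard the other values of $c$ and replace $A$ by $A/I$. Now
\begin{equation}\label{finite}
\text{each non-zero element of $A$ lies in $M_c$ for only finitely many $c \in C$.}
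\end{equation}
In particular, $A$ is a domain, because $ab = 0$ forces every $M_c$ to contain $a$ or $b$. Moreover, $g$ is transcendental over $K$: if $q \in K[T]$ and $q(g) = 0$, then $q(c) \in M_c \cap K = \{0\}$ for all $c \in C$, so $q = 0$.

Complete $g$ to a transcendence basis of the quotient field $L$ of $A$. In characteristic $0$, derivations extend to algebraic extensions, so $\partial/\partial g$ extends to a $K$-derivation $\partial$ of $L$ with $\partial g = 1$. Write $A = K[a_1, \ldots, a_m]$, and let $d \in A \smallsetminus \{0\}$ be a common denominator of $\partial a_1, \ldots, \partial a_m$. Then $D := d\,\partial$ maps $A$ into $A$. By \eqref{leibniz}, the element $d = Dg$ lies in every $M_c$, contradicting \eqref{finite}.
\end{proof}

\section{Proof of Theorem 2}\label{proof}

We use the standard fact that $\O_S$ is a Dedekind domain with quotient field $F \neq \O_S$, and is finitely generated as a $K$-algebra.\footnote{This holds over any field $K$. For each $P \in S$, Riemann's inequality provides an element of $F$ whose only pole is $P$. The sum $t$ of these elements has pole set $S$. Thus $\O_S$ is the intersection of the valuation rings of $F$ containing $K[t]$, that is, the integral closure of $K[t]$ in $F$ \cite[Corollary 5.22]{AM}. Now apply Noether's theorem: if a domain is finitely generated over a field, then its integral closure in a finite extension of its quotient field is a finite module over it \cite[Corollary 13.13]{Eisenbud}.} Write $\O_S = K[t_1, \ldots, t_n]$ and, with $e$ as in Section \ref{introduction}, put
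$$g := X\,(X - t_1)^e \cdots (X - t_n)^e \in \O_S[X].$$
We prove the theorem in the following form.

\begin{explicit}[explicit form]
Some $c \in K^\times$ is not a critical value of $g \in \O_S[X]$. For any such $c$ and any root $x$ of $g - c$ in an algebraic closure of $F$, the ring $\O_S[x]$ is the integral closure of $\O_S$ in $F(x)$ and is generated by its units.
\end{explicit}

\begin{proof}
In characteristic $0$, the field $K$ is infinite, so $c$ exists by Lemma \ref{sard}. In characteristic $p$, we have $g = Xg'$, where $g' = dg/dX$, and we can take $c = 1$. Indeed, if $g - 1 \in M^2$ for a maximal ideal $M$, then $g' \in M$ by \eqref{leibniz}, and so $1 = Xg' - (g - 1) \in M$, which is absurd.

By Lemma \ref{closed}, applied to $f = g - c$, the ring $\O_S[x]$ is integrally closed. It is integral over $\O_S$ and has quotient field $F(x)$, so it is the integral closure of $\O_S$ in $F(x)$. Finally,
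$$\O_S[x] = K[x,\, x - t_1, \ldots, x - t_n].$$
The elements $x, x - t_1, \ldots, x - t_n$ are units by \eqref{equation}, and the elements of $K^\times$ are units too. Hence $\O_S[x]$ is generated by its units.
\end{proof}

\end{document}
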